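# Uniform subadditive ergodic theorems characterize linear repetitivity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz proved that a minimal one-dimensional subshift satisfies a uniform subadditive ergodic theorem if and only if its quasiweights are uniformly positive. We show that, over every infinite finitely generated group of polynomial growth, both properties are equivalent to linear repetitivity. They already follow if all subadditive averages converge pointwise on one set of positive measure, for an ergodic measure of full support. We also answer a question of Besbes, Boshernitzan and Lenz on Delone sets. Positivity of quasiweights implies linear repetitivity in every dimension, while positivity of weights does not in any dimension $d\ge2$. In our counterexamples every pattern of size $n$ has frequency of order $n^{-d}$, yet the repetitivity function grows as fast as we please.

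## 1. Introduction

### Previous results

Lenz [L] proved an additive and a subadditive uniform ergodic theorem for subshifts over $\mathbb Z$. The additive theorem has since been extended to amenable groups [PS]. We strengthen the subadditive one, [L, Theorem 2]. Four properties are involved; precise definitions follow below.

- **(SET)** The averages of every subadditive function converge uniformly.
- **(PQ)** Disjoint copies of any pattern fill a proportion of space that is bounded below independently of the pattern.
- **(PW)** The lower frequency of a pattern times its volume is bounded below independently of the pattern.
- **(LR)** Every pattern of radius $r$ occurs within distance $O(r)$ of every point.

The following is known.

1. For minimal subshifts over $\mathbb Z$, (SET) $\Leftrightarrow$ (PQ) [L]. Boshernitzan proved (PW) $\Leftrightarrow$ (LR) in this setting (unpublished; see [BBL]). So all four properties coincide in dimension one.
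2. In $\mathbb R^d$, Damanik and Lenz [DL] proved (LR) $\Rightarrow$ (SET). Beckus, Hartnick and Pogorzelski [BHP] proved a version of this implication for groups of polynomial growth, and for amenable groups under a related repetitivity condition.
3. Besbes, Boshernitzan and Lenz proved (SET) $\Leftrightarrow$ (PQ) for repetitive Delone sets in $\mathbb R^d$ [BBL, Theorem 1]. For non-periodic Delone sets they proved [BBL, Theorem 2]
$$\text{(LR)}\iff\text{(PQ) and (U)}\iff\text{(PW) and (U)}.$$
Here (U) says that the Voronoi cells of the occurrence sets of all patterns have uniformly bounded distortion. They asked whether (U) can be dropped in higher dimensions [BBL, Remark 5].
4. Haynes, Koivusalo and Walton [HKW] proved (PQ) $\Rightarrow$ (LR) for cubical cut and project sets. See [KW] for linear repetitivity with more general polytopal windows.

To my knowledge, the question in item 3 has remained open in general.

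### Setting

Let $G$ be an infinite finitely generated group of polynomial growth, with a left-invariant word metric. For an integer $r\ge0$, let $B_r$ be the closed ball of radius $r$ about the identity $e$, and put $V(r)=|B_r|$. The basic example is $\mathbb Z^d$ with $B_r=\{-r,\dots,r\}^d$.

By theorems of Pansu [P] and Breuillard [Br, Theorem 1.1], $V(r)/r^\gamma$ has a finite positive limit for some integer $\gamma$. We use two consequences.

- **(G1)** $V(r+t)/V(r)\to1$ as $r\to\infty$, for each $t$. In particular, $(B_r)$ is a Følner sequence.
- **(G2)** There is $K$ such that, for every $s\ge1$, the ball $B_{2s}$ is covered by $K$ balls of radius $s$. In particular, $V(2s)\le KV(s)$.

For (G2), take a maximal disjoint family of balls of radius $\lfloor s/2\rfloor$ centred in $B_{2s}$. It has at most $V(3s)/V(\lfloor s/2\rfloor)$ members, and the concentric $s$-balls cover $B_{2s}$.

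Let $A$ be finite. A *subshift* is a nonempty closed set $X\subset A^G$ invariant under the action $(gx)(g')=x(g^{-1}g')$. For $x\in X$, write $x[g,r]$ for the map $b\mapsto x(gb)$ on $B_r$, and put $x[r]=x[e,r]$. These maps are the *$r$-patterns* of $X$. If $x[g,r]=P$, we say that $P$ *occurs at* $g$, and call $gB_r$ a *copy* of $P$.

A real function $F$ on patterns is *subadditive* if
$$F(x[n])\le\sum_iF(x[g_i,r_i])$$
whenever $x\in X$ and $B_n$ is the disjoint union of the balls $g_iB_{r_i}$. Radius $0$ is allowed.

Subadditive functions on words, and translation-invariant subadditive functions on arbitrary finite patterns, restrict to such functions. All test functions used below are defined on arbitrary finite patterns and are subadditive under arbitrary unions. Hence Theorems A and B also hold with these more restrictive definitions.

For an $r$-pattern $P$ with $r\ge1$, let $\rho_P(x)\in[0,\infty]$ be the distance from $e$ to the set where $P$ occurs in $x$. Let $N_P(x,n)$ be the largest number of disjoint copies of $P$ in $x$ contained in $B_n$. Put
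$$\nu(P)=\liminf_{n\to\infty}\min_{x\in X}\frac{N_P(x,n)V(r)}{V(n)},\qquad q(X)=\inf_P\nu(P),\qquad L(X)=\sup_{P,x}\frac{\rho_P(x)}r .$$

### New results

**Theorem A.** *For any subshift $X\subset A^G$, the following are equivalent.*

- **(SET)** *For every subadditive $F$, the averages $F(x[n])/V(n)$ converge uniformly on $X$ to a constant in $[-\infty,\infty)$.*
- **(PQ)** $q(X)>0$.
- **(LR)** $L(X)<\infty$.
- **(PM)** *There are an ergodic invariant probability measure $\mu$ with support $X$ and a Borel set $Y$ with $\mu(Y)>0$ such that $F(x[n])/V(n)$ converges in $[-\infty,\infty)$ for every $x\in Y$ and every subadditive $F$.*

*In this case $L(X)\le2\cdot4^{K^2/q(X)}$. Exponential dependence on $1/q(X)$ is unavoidable, already for $G=\mathbb Z$.*

The main new implications are (SET) $\Rightarrow$ (LR) and (PQ) $\Rightarrow$ (LR) beyond dimension one, and (PM) $\Rightarrow$ (LR) for every $G$. The last follows from a stronger statement.

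**Theorem B.** *Let $\mu$ be an ergodic invariant probability measure on $A^G$ whose support $X$ does not satisfy* (LR). *Let $(z_n)$ be any sequence in the centre of $G$, for instance $z_n=e$. For $\mu$-almost every $x$ and every $\varepsilon>0$, there is a subadditive $F$, with $0\le F\le V(r)$ on $r$-patterns, such that*
$$\liminf_{n\to\infty}\frac{F(x[z_n,n])}{V(n)}=0,\qquad\limsup_{n\to\infty}\frac{F(x[z_n,n])}{V(n)}\ge1-\varepsilon .$$

This improves Lenz's theorem in its original setting. Take $G=\mathbb Z$ and $z_n=n$. For each subadditive function $F$ on words, Kingman's theorem gives convergence of $F(x_0\cdots x_{n-1})/n$ outside a null set. If the support is linearly repetitive, these null sets are empty. Otherwise, by Theorem B, their union has full measure.

For Delone sets we use the definitions of [BBL]. Let $\Lambda\subset\mathbb R^d$ be a Delone set, and write $B(y,r)$ for a closed Euclidean ball. A pattern is a pair $P=(y,r)$ with $y\in\Lambda$ and $r\ge1$. Its occurrence set is
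$$\Lambda_P=\{y'\in\Lambda:(\Lambda-y')\cap B(0,r)=(\Lambda-y)\cap B(0,r)\},$$
and its copies are the balls $B(y',r)$ with $y'\in\Lambda_P$. Its *weight* is the lower limit, over cubes $S$ with $\operatorname{vol}S\to\infty$, of
$$(\text{number of copies inside }S)\cdot\operatorname{vol}B(0,r)/\operatorname{vol}S .$$
Its *quasiweight* is defined in the same way using the largest number of disjoint copies. Conditions (PW) and (PQ) say that the weights, respectively the quasiweights, have a positive lower bound. Condition (LR) says that $\Lambda_P$ has covering radius $O(r)$, uniformly in $P$.

**Theorem C.** *Let $\Lambda\subset\mathbb R^d$ be a Delone set with covering radius $R_0$ whose quasiweights are all at least $q>0$. For every pattern $P$ of radius $r\ge1$, the covering radius of $\Lambda_P$ is at most $3^{6^d/q}\max(r,R_0)$. Thus* (PQ) *implies* (LR).

Since (SET) implies (PQ) by [BBL, Theorem 1], every repetitive Delone set satisfying the subadditive ergodic theorem is linearly repetitive. This is the converse of the theorem of Damanik and Lenz.

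For a minimal subshift over $\mathbb Z^d$, let $R(n)$ be the least $N$ such that every cube pattern of side $N$ contains every cube pattern of side $n$.

**Theorem D.** *For each $d\ge2$ there are constants $c_d,C_d>0$ with the following property. For every $\psi:\mathbb N\to\mathbb N$ there is a minimal, uniquely ergodic subshift, on which $\mathbb Z^d$ acts freely, such that:*

1. *every cube pattern of side $n$ that occurs has frequency between $c_dn^{-d}$ and $C_dn^{-d}$;*
2. *$R(n)>\psi(n)$ for every $n\ge2$.*

*There is also a non-periodic Delone set in $\mathbb R^d$ that satisfies* (PW) *but none of* (LR), (PQ), (SET).

Theorems C and D settle the question of [BBL]. Condition (U) can always be dropped next to (PQ), and it cannot be dropped next to (PW) in any dimension $d\ge2$.

### Sources of the ideas

The principle that a long gap costs a fixed amount of measure at every scale is Boshernitzan's. In [BBL] it is applied to annuli around an occurrence, which bounds the inner radii of Voronoi cells. We apply it to level sets of the distance to the whole occurrence set, using test patterns centred inside the gap.

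The proof of (PQ) $\Rightarrow$ (SET), and the use of a sparse sequence of rare patterns to produce divergence, follow [L]. Lemma 4 is a filling argument in the style of Ornstein and Weiss [OW]. The labels in Section 5 are inspired by Ferenczi's random-walk substitutions on infinite alphabets [F].

## 2. The distance to the nearest occurrence

Let $\mu$ be an ergodic invariant probability measure with support $X$. In Sections 2 and 3, patterns have radius at least $1$.

The number $\rho_P(g^{-1}x)$ is the distance from $g$ to the occurrences of $P$ in $x$, so it is $1$-Lipschitz in $g$. The set $\{\rho_P<\infty\}$ is invariant and has positive measure, so it has full measure. For an $r$-pattern $P$, put
$$\kappa(P)=\mu\{\rho_P\le r\}>0 .$$
This is the probability that $e$ lies in a copy of $P$.

**Lemma 1.** *For every integer $s\ge1$, we have $\mu\{\rho_P\le2s\}\le K\mu\{\rho_P\le s\}$.*

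*Proof.* Cover $B_{2s}$ by $g_1B_s,\dots,g_KB_s$. If $\rho_P(x)\le2s$, then $\rho_P(g_i^{-1}x)\le s$ for some $i$. Now use the invariance of $\mu$. ∎

**Proposition 2.** *If $\kappa(P)\ge c>0$ for all patterns $P$, then $L(X)\le2\cdot4^{K^2/c}$.*

*Proof.* Let $P$ have radius $r$, and put $N=\lfloor K^2/c\rfloor$. Suppose that $\rho_P(x)\ge2\cdot4^Nr$ for some $x\in X$. The set of such $x$ is open, so it has positive measure. We may therefore assume that $\rho_P(x)$ is finite. Along a path from $e$ to an occurrence of $P$, the function $g\mapsto\rho_P(g^{-1}x)$ takes every integer value between $0$ and $2\cdot4^Nr$.

Fix $s=4^ir$ with $0\le i\le N$. Choose $y\in X$ with $\rho_P(y)=2s$, and let $Q=y[4s]$. Since $2s+r\le4s$, the pattern $Q$ determines at which points of $B_{2s}$ the pattern $P$ occurs. Hence every occurrence of $Q$, in any element of $X$, is at distance exactly $2s$ from the set of occurrences of $P$. By the Lipschitz property,
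$$\{\rho_Q\le s\}\subset\{s\le\rho_P\le3s\}.$$
Applying Lemma 1 twice gives
$$\mu\{s\le\rho_P\le3s\}\ge K^{-2}\mu\{\rho_Q\le4s\}=K^{-2}\kappa(Q)\ge c/K^2 .$$
The $N+1$ intervals $[4^ir,3\cdot4^ir]$ are disjoint. Thus $(N+1)c/K^2\le1$, contrary to the choice of $N$. ∎

The Euclidean version needs no invariant measure.

**Proof of Theorem C.** Put $\rho(z)=\operatorname{dist}(z,\Lambda_P)$, $s_0=\max(r,R_0)$ and $N=\lfloor6^d/q\rfloor$. Suppose that $\rho$ takes a value at least $3^Ns_0$.

Fix $s=3^is_0$ with $0\le i\le N$. The function $\rho$ is continuous and has a zero, so there is $z$ with $\rho(z)=s$. Choose $y\in\Lambda$ with $|y-z|\le R_0$, and let $Q=(y,3s)$. Then $B(z,s+r)\subset B(y,3s)$.

For $y'\in\Lambda_Q$, put $z'=z+y'-y$. Translation by $y'-y$ maps $\Lambda\cap B(z,s+r)$ onto $\Lambda\cap B(z',s+r)$. It therefore maps $\Lambda_P\cap B(z,s)$ onto $\Lambda_P\cap B(z',s)$, and so $\rho(z')=s$.

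The open ball of radius $s/2$ about $z'$ thus lies both in the copy $B(y',3s)$ and in
$$W_s=\{s/2<\rho<3s/2\}.$$
So $W_s$ fills at least a proportion $6^{-d}$ of every copy of $Q$. Using disjoint copies of $Q$, we see that $W_s$ has lower density at least $6^{-d}q$ in large cubes. The $N+1$ sets $W_{3^is_0}$ are disjoint. Hence $(N+1)6^{-d}q\le1$, a contradiction. ∎

## 3. Almost sure divergence

We first show that if rare patterns exist at all, then almost every point sees them.

**Proposition 3.** *Suppose $\inf_P\kappa(P)=0$, and let $(z_n)$ lie in the centre of $G$. Then $\liminf_n\kappa(x[z_n,n])=0$ for almost every $x$.*

*Proof.* Fix $\delta\in(0,1)$. Choose patterns $P_i$ with $\kappa(P_i)<\delta$ and $\kappa(P_i)\to0$. Their radii $r_i$ tend to infinity, because there are finitely many patterns of each radius.

Let $s_i$ be the first term $s$ of the sequence $r_i,2r_i,4r_i,\dots$ with $\mu\{\rho_{P_i}\le s\}\ge\delta$. Then $s_i>r_i$, and Lemma 1 gives
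$$\delta\le\mu\{\rho_{P_i}\le s_i\}<K\delta .$$
Consider the Borel set
$$Z=\Big\{x:\ \liminf_{i\to\infty}\big(\rho_{P_i}(z_{3s_i}^{-1}x)-s_i\big)<+\infty\Big\}.$$
It is invariant, by the Lipschitz property and because the $z_n$ are central. It contains the upper limit of the events $\{\rho_{P_i}(z_{3s_i}^{-1}x)\le s_i\}$, each of which has measure at least $\delta$. So $\mu(Z)\ge\delta$, and ergodicity gives $\mu(Z)=1$.

Let $x\in Z$. Since $s_i\to\infty$, we have $\rho_{P_i}(z_{3s_i}^{-1}x)\le2s_i$ for infinitely many $i$. For such an $i$, put $Q=x[z_{3s_i},3s_i]$. As $r_i\le s_i$, every occurrence of $Q$ is within distance $2s_i$ of an occurrence of $P_i$. By Lemma 1,
$$\kappa(Q)\le\mu\{\rho_{P_i}\le5s_i\}\le K^3\mu\{\rho_{P_i}\le s_i\}<K^4\delta .$$
Now let $\delta\to0$ along a sequence. ∎

**Proof of Theorem B.** By Proposition 2 we have $\inf_P\kappa(P)=0$, so Proposition 3 applies.

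Let $\theta_n(P,x)$ be the proportion of $z_nB_n$ covered by copies of $P$ in $x$. We include copies that are not contained in $z_nB_n$. The mean ergodic theorem along Følner sequences and the invariance of $\mu$ give $\theta_n(P,\cdot)\to\kappa(P)$ in $L^2(\mu)$. There are countably many patterns. A diagonal argument therefore gives an infinite set $\mathcal N\subset\mathbb N$ along which this convergence holds almost surely for all $P$.

Fix an $x$ satisfying this and the conclusion of Proposition 3. Fix $\varepsilon>0$. Choose inductively $n_1<m_1<n_2<m_2<\cdots$, with $m_k\in\mathcal N$, so that the patterns $P_k=x[z_{n_k},n_k]$ satisfy
$$\kappa(P_k)<2^{-k}\varepsilon,\qquad\sum_{j\le k}\theta_{m_k}(P_j,x)<\varepsilon .$$

For $y\in X$ and finite $S\subset G$, let $F(y|_S)$ be the number of points of $S$ that are not covered by the copies of $P_1,P_2,\dots$ contained in $S$. This function is translation invariant and lies between $0$ and $|S|$. It is subadditive under arbitrary unions, since a point covered within $S$ is covered within every larger set.

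Clearly $F(P_k)=0$. No copy of $P_j$ with $j>k$ fits in a ball of radius $m_k$, because $V$ is strictly increasing. Therefore $F(x[z_{m_k},m_k])\ge(1-\varepsilon)V(m_k)$. ∎

## 4. Proof of Theorem A

For finite $U\subset G$, put $\partial_tU=\{g\in U:gB_t\not\subset U\}$.

**Lemma 4.** *For every $\eta>0$ and $r_0\ge1$ there are $t$ and $C$ such that every finite $U\subset G$ contains disjoint balls of radii at least $r_0$ covering all but at most $\eta|U|+C|\partial_tU|$ of its points.*

*Proof.* The statement is trivial for $\eta=1$. It suffices to show that if it holds for some $\eta\le1$, with constants $t$ and $C$, then it holds for $\eta(1-\frac1{2K})$.

By (G1), choose $s\ge\max(r_0,t)$ with $C(V(s+t)-V(s))\le\eta V(s)/2$. Take a maximal disjoint family of $s$-balls contained in $U$, and let $N$ be their number. The concentric $2s$-balls cover $U\setminus\partial_sU$, so
$$NV(s)\ge(|U|-|\partial_sU|)/K .$$
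The remainder $U'$ of $U$ satisfies
$$|\partial_tU'|\le|\partial_sU|+N(V(s+t)-V(s)).$$
Apply the hypothesis to $U'$. The number of points left uncovered is at most
$$\eta\big(|U|-NV(s)\big)+C|\partial_sU|+\tfrac\eta2NV(s)\le\eta\big(1-\tfrac1{2K}\big)|U|+(C+1)|\partial_sU| .\qquad\blacksquare$$

**(LR) $\Rightarrow$ (PQ).** Let $P$ have radius $r$, and put $s=(\lceil L(X)\rceil+1)r$. Every $s$-ball contains a copy of $P$. A maximal disjoint family of $s$-balls in $B_n$ has at least $V(n-s)/V(2s)$ members. So $\nu(P)\ge V(r)/V(2s)$ by (G1). By (G2), this is bounded below independently of $r$.

**(PQ) $\Rightarrow$ (SET).** Write $q=q(X)$. Let $F$ be subadditive, and let $M$ be its maximum on $0$-patterns. Put $H(P)=MV(r)-F(P)$ on $r$-patterns. Then $H$ is superadditive and nonnegative. Filling any remainder with singletons, we obtain
$$H(x[n])\ge\sum_iH(x[g_i,r_i])\tag{1}$$
for every disjoint family of balls $g_iB_{r_i}\subset B_n$. We must show that
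$$a=\liminf_n\min_x\frac{H(x[n])}{V(n)}\qquad\text{and}\qquad b=\limsup_n\max_x\frac{H(x[n])}{V(n)}$$
agree in $[0,\infty]$. Suppose $a<\beta<b$, and fix $\varepsilon\in(0,1)$.

Choose $r_0$ such that $H\ge(1-\varepsilon)aV(r)$ on all $r$-patterns with $r\ge r_0$. Take $t$ and $C$ from Lemma 4 with $\eta=\varepsilon$. Then choose $r\ge1$ and an $r$-pattern $P$ with
$$H(P)\ge\beta V(r),\qquad C(V(r+t)-V(r))\le\varepsilon V(r).$$

For all large $n$ and every $x$, some family of disjoint copies of $P$ fills a proportion $\theta\ge q/2$ of $B_n$. For large $n$, the remainder $U$ satisfies
$$C|\partial_tU|\le\varepsilon V(n)+C(V(n)-V(n-t))\le2\varepsilon V(n).$$
By Lemma 4, disjoint balls in $U$ of radii at least $r_0$ fill at least a proportion $1-\theta-3\varepsilon$ of $B_n$. By (1),
$$\frac{H(x[n])}{V(n)}\ge\beta\theta+(1-\varepsilon)a(1-\theta-3\varepsilon)\ge a+(\beta-a)\frac q2-4\varepsilon a .$$
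For small $\varepsilon$, this contradicts the definition of $a$.

**(SET) $\Rightarrow$ (PM).** Fix a pattern $P$. Put $F(x|_S)=0$ if $S$ contains a copy of $P$, and $F(x|_S)=|S|$ otherwise. This function is subadditive. Its averages at $x$ tend to $0$ if $P$ occurs in $x$, and to $1$ otherwise. By (SET), $P$ occurs in every $x$. So $X$ is minimal. Since $G$ is amenable, $X$ carries an ergodic invariant probability measure, and its support is $X$. Take $Y=X$.

**(PM) $\Rightarrow$ (LR).** This follows from Theorem B with $z_n=e$ and $\varepsilon=1/2$.

**The bound on $L(X)$.** Take $\mu$ as in (PM). For an $r$-pattern $P$,
$$\#\{g\in B_n:\rho_P(g^{-1}x)\le r\}\ge N_P(x,n)V(r).$$
Integrating and letting $n\to\infty$ gives $\kappa(P)\ge\nu(P)\ge q(X)$. Now apply Proposition 2.

**Sharpness.** For $N\ge4$, let $X_N$ be the subshift of the primitive substitution $\sigma(a)=a\,(a+1)\,a$ on the alphabet $\mathbb Z/N\mathbb Z$. By unique ergodicity and symmetry, each letter has uniform frequency $1/N$.

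Since $\sigma(a)$ begins and ends with $a$, the only two-letter words are those of the form $a(a+1)$ or $(a+1)a$. Both lie in $\sigma(a)$.

Let $P$ be a word of length $2r+1$, and let $m$ be least with $3^m\ge2r+1$. Then $P$ lies in the $\sigma^m$-image of a two-letter word, hence in $\sigma^{m+1}(a)$ for some $a$. Every point of $X_N$ is a concatenation of $\sigma^{m+1}$-images of letters, a proportion $1/N$ of which equal $a$. Therefore
$$\nu(P)\ge\frac{2r+1}{N3^{m+1}}\ge\frac1{9N}.$$
On the other hand, the word $\sigma^{N-2}(0)$ omits the letter $-1$. Thus
$$L(X_N)\ge\tfrac12\,3^{N-2}\ge\tfrac1{18}\,3^{1/(9q(X_N))}.$$
The upper bound on $L$ shows that $q(X_N)\to0$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem D

We first treat $d=2$. Every row of our configuration will be periodic. Some tall horizontal strips will contain only rows of short period. Such strips are rare, but their patterns repeat often in the horizontal direction, and the two effects cancel.

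### 5.1 The construction

Choose a function $\varphi:\mathbb N_0\to\mathbb N_0$ with $\varphi(0)=0$, increments in $\{0,1\}$, and $\varphi(m)\to\infty$. Take it to grow so slowly that
$$5^{\varphi(\psi(n))}<n\qquad(n\ge2).\tag{2}$$
For this it suffices that, for each $k\ge1$, the function stays below $k$ up to and including $\max_{n\le5^k}\psi(n)$. Put $h(m)=m+3-\varphi(m)$. Then
$$3\le h(m)\le m+3,\qquad h(m+1)-h(m)\in\{0,1\},\qquad m-h(m)\to\infty .\tag{3}$$

An *$m$-interval* is an interval $[J5^m,(J+1)5^m]$ with $J\in\mathbb Z$ and $m\ge0$. Each $(k+1)$-interval consists of five $k$-intervals, its *children*, which we number in increasing order.

We label intervals by symbols $u_D$ ("up") and $f_D$ ("falling") for $D\ge1$, and by one further symbol $o$. The *index* of $u_D$ and of $f_D$ is $D$, and the index of $o$ is $0$. By convention $u_0=o$, and $f_D=o$ for all $D\le0$.

> **Rule.** If a $(k+1)$-interval has index $E$, its children are labelled $f_{E-1}$, with one exception. If its label is $u_E$ (with $E\ge0$) and $E+1\le h(k)$, then its second child is labelled $u_{E+1}$.

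Label all intervals $[0,5^m]$ and $[-5^m,0]$ by $o$. This is consistent with the rule, and it determines the label of every interval. By (3) and downward induction, every $m$-interval has index at most $h(m)$.

We identify $j\in\mathbb Z$ with the row $\mathbb Z\times\{j\}$. The *level* of a row $j\ne0$ is its $5$-adic valuation $v(j)$. A row of level $k$ is interior to a unique $(k+1)$-interval, its *parent*, and separates two children of that interval. The row is *active* if its parent has label $o$. Row $0$ is inactive.

A site $(l,j)$ is *marked* if row $j$ is active and $5^{v(j)}$ divides $l$. Define a configuration $\xi$ on $\mathbb Z^2$, with four letters, by recording at each site:

- whether the site is marked;
- the parity of the level of its row, taken to be even for row $0$.

Let $X$ be the orbit closure of $\xi$. We use three facts repeatedly.

- **(F1)** The contents of the interior rows of an $m$-interval depend only on $m$ and its label. These rows have horizontal period $5^m$.
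- **(F2)** If an $m$-interval has index $D$, its active interior rows have level at most $m-D-1$. If $D\le m-1$, one of them has exactly this level.
- **(F3)** If $E\le h(m)$, every $(m+E)$-interval labelled $o$ contains an $m$-interval labelled $u_E$.

Fact (F1) is immediate from the construction. For (F2), the index drops by at most one on passing to a child, and a positive index drops by exactly one on passing to the first child. For (F3), pass to the second child $E$ times and use that $h$ is nondecreasing.

### 5.2 Large indices are rare

**Lemma 5.** *Let $M>m$ and $D\ge1$. In any $M$-interval, the proportion of $m$-subintervals of index at least $D$ is at most*
$$\tfrac32\,5^{-D}+5^{-(M-h(M)-m)/2}.$$

*Proof.* Descend from the $M$-interval to an $m$-interval by choosing children independently and uniformly.

Consider a stretch of $t$ steps that starts at index $E$, does not visit $o$ after its start, and ends at index at least $D$. It consists of some number $a$ of steps that raise the index, followed by $t-a$ steps that lower it. Thus $a\ge(t+D-E)/2$, and each of the first $a$ steps chooses the second child.

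If the whole descent avoids $o$, apply this with $t=M-m$ and $E\le h(M)$. This case has probability at most $5^{-(M-h(M)-m)/2}$.

Otherwise, let the last visit to $o$ be $t$ steps before the end. To finish at index at least $D$, we need $t\ge D$, and the next $\lceil(t+D)/2\rceil$ steps must choose the second child. The total probability of this is at most
$$\sum_{t\ge D}5^{-\lceil(t+D)/2\rceil}=\tfrac32\,5^{-D}.\qquad\blacksquare$$

Taking $D=1$ and using (3), we obtain:

- **(F4)** For every $m$ there is $M(m)>m$ such that, in every $M(m)$-interval, at least $2/3$ of the $m$-subintervals have label $o$.

### 5.3 The lower frequency bound and minimality

**Lemma 6.** *Let $P$ be an $n\times n$ pattern of $\xi$, with $n\le5^m$. There are integers $T,p\ge0$ with $T+p\le2m+13$ such that the interior rows of every $T$-interval labelled $o$ contain a copy of $P$, together with further copies at all its horizontal translates by $5^p\mathbb Z$.*

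*Proof.* Fix a copy of $P$. Its rows lie in $(j-5^m,j+5^m)$ for some $j\in5^m\mathbb Z$. Call these rows the *strip around $j$*. By (F1), the strip is determined by row $j$ and the labels of the two $m$-intervals adjacent to $j$.

*Step 1: describing the strip.* Suppose $j\ne0$. Write its level as $k=m+i$, and let $E$ be the index of its parent. Row $j$ is active exactly when $E=0$.

The two $k$-intervals adjacent to $j$ either both have label $f_{E-1}$, or have labels $f_{E-1}$ and $u_{E+1}$ in one of two orders. We speak of the *plain* type and the two *special* types. We have
$$E\le h(k+1)\quad\text{(plain)},\qquad E+1\le h(k)\quad\text{(special)}.\tag{4}$$
First and last children are never exceptional in the rule. So the two $m$-intervals adjacent to $j$ have the following labels, in an order determined by the type:
$$\begin{array}{ll}
f_{E-i-1},\ f_{E-i-1}&\text{plain},\\
f_{E-1},\ u_{E+1}&\text{special, }i=0,\\
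f_{E-i-1},\ f_{E-i+1}&\text{special, }i\ge1.
\end{array}\tag{5}$$

Conversely, any triple (type, $i$, $E$) satisfying (4) is realized inside every $(k+1+E)$-interval labelled $o$. Indeed, (F3) gives a $(k+1)$-subinterval labelled $u_E$. The row between its third and fourth children is plain. If $E+1\le h(k)$, the endpoints of its second child realize the two special types.

*Step 2: reducing to $i\le4$.* As long as $i\ge5$, keep the type and replace $(i,E)$ by
$$(i-2,E-2)\quad\text{if }E\ge3,\qquad\qquad(i-2,E)\quad\text{if }E\le2 .$$
By (3), this preserves (4). It preserves the labels (5): in the first case $E-i$ is unchanged, and in the second both labels are $o$ before and after. It also preserves the parity of $k$ and whether $E=0$. We end with $i\le4$.

If $j=0$, use instead the plain type with $E=1$, and with $i\in\{0,1\}$ chosen so that $m+i$ is even. This reproduces the strip around $0$.

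The new strip is identical to the old one, except when the middle row is active and its level has been lowered. In that case its new level is at least $m+3$, and only its marks have changed. The columns of our copy contain at most one multiple of $5^m$. If they contain none, the copy is unaffected. If they contain one, translate horizontally so that it goes to $0$ if it was marked in the middle row, and to $5^m$ if it was not. All other rows have period $5^m$. So $P$ occurs in the new strip in every case.

*Step 3: counting.* Use the final values of $i$ and $E$. By Step 1, the new strip appears in every $T$-interval labelled $o$, where
$$T=m+i+1+E\le m+5+E .$$
Both labels in (5) have index at least $E-5$. By (F2), the active rows other than the middle one have level at most $m+4-E$. The same bound holds for the middle row if it is active, since then $E=0$.

Finally, $E\le h(m+5)\le m+8$. So $p=m+8-E$ is nonnegative, the strip has period $5^p$, and $T+p\le2m+13$. ∎

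Take $m$ least with $n\le5^m$, so that $5^m<5n$. By Lemma 6 and (F4), $P$ occurs in every sufficiently large square of $\xi$. Hence $X$ is minimal. Moreover, the occurrences of $P$ have lower density at least
$$\tfrac23\,5^{-T-p}\ge\tfrac23\,5^{-15}n^{-2}.\tag{6}$$

### 5.4 Unique ergodicity

Fix $m$, and define $m_0=m$ and $m_{k+1}=M(m_k)$. Let $\delta_k$ be the maximum, over pairs of $m_k$-intervals, of the proportion of corresponding $m$-subintervals whose labels differ.

By (F4), in any two $m_{k+1}$-intervals at least $1/3$ of the pairs of corresponding $m_k$-subintervals are both labelled $o$. Their descendants have identical labels. Hence $\delta_{k+1}\le\frac23\delta_k$, and so $\delta_k\le(2/3)^k$.

Call a product of two $m$-intervals an *$m$-square*. By (F1), its interior is determined by the label of its vertical side. So the numbers of occurrences per unit area of a given $n\times n$ pattern in any two $m_k$-squares differ by at most $(2/3)^k+O(n5^{-m})$.

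Every large square is a union of $m_k$-squares, apart from a boundary region of negligible relative area. Since $m$ and $k$ are arbitrary, the frequency of each pattern exists uniformly over large squares. Thus $X$ is uniquely ergodic.

### 5.5 The upper frequency bound

The bound is trivial for $n<5$. Let $P$ be an $n\times n$ pattern with $5^{m+1}\le n<5^{m+2}$. Suppose that two copies of $P$ in $\xi$ differ by the vector $(t_1,t_2)$.

We claim that $5^m$ divides $t_2$. Otherwise $v(t_2)=k<m$. The first copy has at least $5^{k+2}$ consecutive rows, so one of them, say $j$, has level $k+1$. Then $j+t_2$ has level $k$. The recorded parities differ, a contradiction.

The rows of one copy contain an $m$-interval. By the claim, the corresponding rows of every other copy also form an $m$-interval. Corresponding interior rows have the same level. They are also simultaneously active or inactive, since an active interior row has a mark in any $n$ consecutive columns.

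Let $\lambda$ be the largest level of an active interior row, with $\lambda=0$ if there is none. The marks determine the horizontal position of every copy modulo $5^\lambda$. By (F2), all these $m$-intervals have index at least $m-1-\lambda$.

By Lemma 5 with $M\to\infty$, such intervals have upper density at most $\frac32\,5^{-(m-1-\lambda)}$ among all $m$-intervals. This bound is trivially true when $m-1-\lambda\le0$. So the frequency of $P$ is at most
$$5^{-\lambda}\cdot5^{-m}\cdot\tfrac32\,5^{-(m-1-\lambda)}=\tfrac{15}2\,5^{-2m}\le5^6n^{-2}.$$
Together with (6), this proves assertion 1 for $d=2$.

### 5.6 Freeness and repetitivity

By minimality, a period $(t_1,t_2)$ of any point of $X$ is a period of $\xi$. Row $5^k$ is active, with marks on $5^k\mathbb Z$. So row $5^k+t_2$ has marks exactly on $t_1+5^k\mathbb Z$. The marks of any active row $j$ form the set $5^{v(j)}\mathbb Z$. Hence $5^k$ divides both $t_1$ and $t_2$. This holds for all $k$, so the action is free.

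Let $n\ge2$ and $m=\psi(n)$. The $n\times n$ pattern with lower left corner $(0,5^n)$ has a bottom row consisting of a mark followed by $n-1$ unmarked sites. Every copy therefore needs an active row of level $k$ with $5^k\ge n$.

By (F3), some $m$-interval has label $u_{h(m)}$. By (F2), its active interior rows have level at most $m-h(m)-1<\varphi(m)$. By (2), its $5^m-1$ interior rows contain no copy of our pattern. Thus $R(n)>5^m-1\ge\psi(n)$, which proves assertion 2 for $d=2$.

### 5.7 Higher dimensions and Delone sets

Let $\omega$ be a point of the Fibonacci subshift. It is non-periodic and linearly repetitive. As is well known, its words of length $n$ therefore have uniform frequencies between two constant multiples of $1/n$ (see, for example, [KS, Section 1]). For $d>2$, take the orbit closure of
$$\xi^{(d)}(l_1,\dots,l_d)=\big(\xi(l_1,l_2),\omega(l_3),\dots,\omega(l_d)\big).$$
The occurrence set of a cube pattern is the Cartesian product of the occurrence sets of its components. The group of periods is likewise a product. So minimality, unique ergodicity, freeness and assertions 1 and 2 carry over.

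Finally, take $\psi(n)=n^2$ and put $\xi^{(2)}=\xi$. Assign distinct numbers $\tau_a\in(0,1/4)$ to the letters. With $e_1$ the first standard basis vector, set
$$\Lambda=\mathbb Z^d\cup\{z+\tau_{\xi^{(d)}(z)}e_1:z\in\mathbb Z^d\}.$$
This is a Delone set. The points of $\mathbb Z^d$ are exactly those $y\in\Lambda$ for which $y+(0,1/4)e_1$ meets $\Lambda$. So every period of $\Lambda$ is a period of $\xi^{(d)}$, and $\Lambda$ is non-periodic.

Each pattern of $\Lambda$ of radius $r\ge1$ is determined by a cube pattern of side $O(r)$. Hence assertion 1 gives (PW). Conversely, each cube pattern of side $n$ is determined by a pattern of $\Lambda$ of radius $O(n)$. Hence assertion 2 rules out (LR). Then (PQ) fails by Theorem C, and (SET) fails by [BBL, Theorem 1]. ∎
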